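\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\F{\mathbb F}
\newcommand\sU{\mathcal U}
\newcommand\sV{\mathcal V}
\newcommand\sN{\mathcal N}
\newcommand\sG{\mathcal G}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ds}{disc-sym}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\heading[1]{\smallskip\noindent{\bf #1}}
\newcommand\proof{\smallskip\noindent{\bf Proof. }}
\newcommand\qed{\hfill$\blacksquare$\medskip}

\title{Alexander Modules and the Rigidity of Tori}
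\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mundet i Riera asked whether a closed connected $n$-manifold with
effective actions of $(\Z/r)^n$ for arbitrarily large $r$ must be a
torus. He proved this for manifolds that have a map of nonzero degree
to $T^n$ and a virtually solvable fundamental group. We show that
solvability can be replaced by residual finiteness, or by the Atiyah
conjecture in the weak form of bounded denominators. For these groups
we also show, with no assumption on degree, that tori are the only
orientable manifolds with a strongly regular self-covering of rank
equal to the dimension. The main step is a nonvanishing theorem for
Alexander modules with noncommutative coefficients, which we derive
from the $L^2$-signature theorem. We do not settle the question for
arbitrary fundamental groups.
\end{abstract}

\noindent
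{\bf A.M.S. classification.} Primary: 57S17, 57M10. Secondary: 57R20, 20J05.

\section{Introduction}

Let $X$ be a closed connected manifold of dimension $n$. If the torus
$T^n$ acts effectively on $X$, then $X$ is homeomorphic to $T^n$. It is
natural to ask whether large finite subgroups of $T^n$ already force
this conclusion. Mundet i Riera \cite{Mun} defines the {\it discrete
degree of symmetry} $\ds(X)$ as the largest $m$ such that $(\Z/r)^m$
acts effectively on $X$ for arbitrarily large $r$. The second part of
his Question 1.1 asks whether $\ds(X)=n$ implies that $X$ is a torus.

When $X$ has a map of nonzero degree to $T^n$, he shows that $\ds(X)=n$
makes the universal abelian covering of $X$ acyclic. The commutator
subgroup of $\pi_1(X)$ is then perfect, and what remains is to prove
that it is trivial. He does so when $\pi_1(X)$ is virtually solvable.
Daura Serrano has treated a large class of aspherical manifolds, as
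well as manifolds with maps of nonzero degree to nilmanifolds (see
\cite{DS} and the references there). The ordinary Alexander modules of
$X$ cannot detect a perfect subgroup. We detect it with Alexander
modules whose coefficients lie in a semisimple ring of operators.

Section 2 contains the algebra. After fixing notation in 2.1, we
construct the coefficient ring in 2.2. This requires the group to have
{\it discrete ranks}, meaning that the von Neumann ranks of matrices
over its integral group ring have bounded denominators. Finite groups
and locally indicable groups are examples. In 2.3 we define the
Alexander modules, which are relatives of those used in low dimensions
by Cochran \cite{Coc} and by Friedl and L\"uck \cite{FL}, and we apply
Poincar\'e duality to them. In 2.4 we show that they have finite length
if the covering transformations have sufficiently many roots.

In section 3 we prove that the Alexander modules of a $\Z^k$-covering
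cannot all vanish if the corresponding higher signature is nonzero. In
particular, suppose that $X\to T^n$ has nonzero degree and is
surjective on fundamental groups, and that the kernel is nontrivial
and has discrete ranks. Then the $\Z^n$-covering of $X$ has an infinite
$L^2$-Betti number (Corollary \ref{cor:L2}).

Section 4 gives the consequences for rigidity. We prove a criterion for
$X$ to be a torus in 4.1. In 4.2 we apply it to the self-coverings
studied by van Limbeek \cite{vL} and by Qin, Su and Wang \cite{QSW}. In
4.3 we prove the main result (Theorem \ref{thm:main}): {\it if $X$ has
a map of nonzero degree to $T^n$, if $\ds(X)=n$, and if $\pi_1(X)$ is
residually finite or has discrete ranks, then $X$ is homeomorphic to
$T^n$.} Without the last hypothesis, we show that every finite, linear
or locally indicable quotient of $\pi_1(X)$ is abelian.

This is a partial answer to the question in \cite{Mun}. For finite
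group actions we keep the hypothesis on degree made there, and our
method does not reach all fundamental groups.

\section{Alexander Modules with Semisimple Coefficients}

\subsection{Notation.}

Manifolds are topological and actions are continuous. From now on $X$
is a closed, connected, oriented $n$-manifold and $G=\pi_1(X)$. The
space $X$ has the homotopy type of a finite complex \cite{KS}. In
sections 2 and 3 we fix epimorphisms
$$
G\longrightarrow\Gamma\longrightarrow\Z^k,
$$
and write $\Delta$ for the kernel of the second. Let $\wh X$ be the
$\Gamma$-covering of $X$, and let $\wt X=\wh X/\Delta$ be the
$\Z^k$-covering. Choose a map $f:X\to T^k$ inducing $G\to\Z^k$. It
lifts to a proper map $\wt f:\wt X\to\R^k$. The {\it higher signature}
of $f$ is
$$
\sigma(f)=\langle L(X)\cup f^*\omega,[X]\rangle,
$$
where $\omega$ generates $H^k(T^k;\Z)$ and $L$ is the Hirzebruch class.
For $k=n$ this is the degree of $f$.

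Let $\sN$ be the von Neumann algebra of $\Delta$, and let $\sU$ be its
algebra of affiliated operators. We use the following facts
(\cite{Luck}, Chapter 8). The ring $\sU$ is von Neumann regular and has
an involution $*$. Kernels of matrices over $\sU$ are finitely
generated, and each finitely generated submodule of $\sU^m$ is the image
of a self-adjoint projection over $\sN$. Every $\sU$-module has a
dimension in $[0,\infty]$. Dimension is additive on exact sequences and
on direct sums, and is positive on nonzero finitely generated
projective modules.

The rank $\rk A$ of a matrix is the dimension of its image. With $C_*$
denoting singular chains, the $L^2$-Betti numbers of the covering
$\wh X\to\wt X$ are
$$
b_i^{(2)}(\wh X;\Delta)=\dim H_i(\sU\otimes_{\Z\Delta}C_*(\wh X)).
$$

\subsection{Groups with discrete ranks.}

We say that $\Delta$ has {\it discrete ranks} if there is an integer
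$\ell>0$ such that $\rk A\in\frac1\ell\Z$ for every matrix $A$ over
$\Z\Delta$. The property passes to subgroups. It holds for every group
that satisfies the strong Atiyah conjecture and has a bound on the
orders of its finite subgroups. Thus it holds for elementary amenable
groups with such a bound \cite{Lin}, for virtually cocompact special
groups \cite{Sch}, and for locally indicable groups \cite{JL}.

The next lemma is known in various forms (see \cite{Lin}, \cite{Jai}).
We include a short proof.

\begin{lemma}\label{lem:ss}
If $\Delta$ has discrete ranks, then $\sU$ has a semisimple subring
$D'\supset\Q\Delta$ which is preserved by $*$ and by $\Aut(\Delta)$.
\end{lemma}

\proof Call a right submodule of $\sU^m$ {\it definable} if it has the
form
$$
V=\{\,v\in\sU^m\ :\ Av\in\im B\,\}
$$
for matrices $A$ and $B$ over $\Z\Delta$. Such a module is finitely
generated, and
$$
\dim V=m-\rk(A\ B)+\rk B\in\tfrac1\ell\Z.
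$$
Definable modules are the coordinate projections of solution sets of
finite linear systems over $\Z\Delta$. They are therefore closed under
products, sums, intersections and coordinate projections. They are also
closed under orthogonal complements for the form $w^*v$, because
$V^\perp=A^*(\ker B^*)$.

Let $D'$ consist of the $x\in\sU$ whose graph $\{(v,xv):v\in\sU\}$ is
definable. This is a subring containing $\Q\Delta$, and it is preserved
by $\Aut(\Delta)$. The orthogonal complement of the graph of $x$ is
$\{(-x^*w,w):w\in\sU\}$, so $D'$ is preserved by $*$.

For $x\in D'$, the modules $\ker x$ and $\im x$ are definable, and $x$
maps $(\ker x)^\perp$ isomorphically onto $\im x$. Hence
$$
\{\,(xv+w,\,v)\ :\ v\in(\ker x)^\perp,\ w\in(\im x)^\perp\,\}
$$
is the graph of some $y\in D'$, and $xyx=x$. So $D'$ is von Neumann
regular. A nonzero idempotent of $D'$ has rank at least $1/\ell$, so a
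family of nonzero orthogonal idempotents has at most $\ell$ members. A
regular ring with no infinite family of this kind is semisimple.
\qed

Suppose that $\Delta\ne1$ has discrete ranks. Put $z=1$ if $\Delta$ is
infinite, and $z=1-|\Delta|^{-1}\sum_{g\in\Delta}g$ if $\Delta$ is
finite. This is a nonzero central projection fixed by $\Aut(\Delta)$.
Define
$$
D(\Delta)=zD',\qquad \sV=z\,\sU.
$$

\begin{lemma}\label{lem:D}
Let $D=D(\Delta)$.
\begin{description}
\item{(1)} $D\otimes_{\Z\Delta}\Z=0$.
\item{(2)} For a $D$-module $M$, the dimension of $\sV\otimes_DM$ is
positive if $M\ne0$, and infinite if $M$ has infinite length.
\end{description}
\end{lemma}

\proof Suppose (1) fails. Then the elements $z(g-1)$, for $g\in\Delta$,
generate a proper left ideal of $D$. Since $D$ is semisimple, this ideal
has a nonzero right annihilator. So there is a nonzero $x\in D$ with
$gx=x$ for all $g$. The projection onto $\im x$, regarded as an element
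of $\sN\subset\ell^2\Delta$, is then a nonzero invariant vector. Hence
$\Delta$ is finite and $zx=0$. This contradicts $zx=x$.

For (2), write $M$ as a direct sum of simple modules. There are
finitely many isomorphism types of these. Each has the form $De$ for a
nonzero idempotent $e$, and $\sV\otimes_DDe=\sU e$ has positive
dimension.
\qed

\subsection{Alexander modules and duality.}

For the rest of section 2, $D$ is either $D(\Delta)$ or a prime field
on which all groups act trivially. In both cases $D$ is a semisimple
algebra over a prime field $\F$. The group $\Gamma$ acts on $D$ through
its conjugation action on $\Delta$. We give
$$
R=R(\Gamma)=D\otimes_{\Z\Delta}\Z\Gamma
$$
the product
$(d\otimes\gamma)(d'\otimes\gamma')
=d\,(\gamma d'\gamma^{-1})\otimes\gamma\gamma'$
and the involution $(d\gamma)^*=\gamma^{-1}d^*$. Choosing a lift
$t^v\in\Gamma$ of each $v\in\Z^k$ gives $R=\bigoplus_vDt^v$. The ring
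$R$ is obtained from $D$ by $k$ successive skew Laurent extensions, so
it is noetherian.

The {\it Alexander modules} of $X$ with coefficients in $D$ are
$$
A_i=H_i(D\otimes_{\Z\Delta}C_*(\wh X))
   =H_i(R\otimes_{\Z\Gamma}C_*(\wh X)).
$$
They are finitely generated over $R$. The following is a version of
Milnor's duality theorem for infinite cyclic coverings \cite{Mil}.

\begin{proposition}\label{prop:dual}
If $k=n$ and every $A_i$ has finite length over $D$, then $A_i=0$ for
all $i>0$.
\end{proposition}

\proof Let $M$ be an $R$-module of finite length over $D$. We first
show that $\Ext^j_R(M,R)=0$ for $j<n$.

Let $K_*$ be the Koszul resolution of $\F$ over $\F[\Z^n]$. Let $D$ act
on the second factor of $K_*\otimes_\F M$, and let $\Gamma$ act
diagonally. The module $\F[\Z^n]\otimes_\F M\cong R\otimes_DM$ is
projective over $R$, because $D$ is semisimple. Thus $K_*\otimes_\F M$
is a projective resolution of $M$, and
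$$
\Ext^j_R(M,R)=H^j(\Z^n;\Hom_D(M,R)),
$$
where $(\gamma\phi)(x)=\gamma\,\phi(\gamma^{-1}x)$. As $M$ has finite
length,
$$
\Hom_D(M,R)=\bigoplus_{v\in\Z^n}\Hom_D(M,Dt^v),
$$
and $\Z^n$ permutes the summands simply transitively. The cohomology of
$\Z^n$ with these coefficients is a compactly supported cohomology of
$\R^n$, so it vanishes below degree $n$.

The universal coefficient spectral sequence, with terms
$\Ext^p_R(A_q,R)$, now gives $H^j(X;R)=0$ for $j<n$. Poincar\'e duality
and the involution of $R$ identify $H^{n-i}(X;R)$ with $A_i$ as an
abelian group.
\qed

\subsection{Roots of covering transformations.}

For $\eta>0$, call a group $\Gamma'\supset\Gamma$ an {\it
$\eta$-refinement} of $\Gamma$ if $\Delta$ is normal in $\Gamma'$ and
the inclusion $\Gamma/\Delta\subset\Gamma'/\Delta$ has the form
$\Z^k\subset\Lambda$, where $\Lambda\subset\R^k$ is a lattice with a
basis of vectors shorter than $\eta$. The ring $R(\Gamma')$ is then
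defined and contains $R$. If the action of $\Gamma$ on $\wh X$ extends
to $\Gamma'$, then
$$
\gamma(d\otimes c)=\gamma d\gamma^{-1}\otimes\gamma c
$$
makes each $A_i$ a module over $R(\Gamma')$.

Statements like the next one were proved over commutative Laurent rings
in \cite{Mun} (Theorem 1.4) and \cite{QSW} (Theorem G). We argue by
counting lengths, which does not need commutativity.

\begin{proposition}\label{prop:roots}
Let $M$ be a finitely generated $R$-module. Suppose that for every
$\eta>0$ the module structure extends to $R(\Gamma')$ for some
$\eta$-refinement $\Gamma'$. Then $M$ has finite length over $D$.
\end{proposition}

\proof Assume $M\ne0$, and fix a $D$-submodule $M_0$ of finite length
which generates $M$ over $R$. Consider a refinement as in the statement,
with lattice $\Lambda$. For $v\in\Lambda$ put $vM_0=\gamma M_0$, where
$\gamma\in\Gamma'$ lifts $v$. This $D$-submodule does not depend on the
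lift. For a finite set $S\subset\Lambda$, let $\lambda(S)$ be the length
of $\sum_{v\in S}vM_0$. The function $\lambda$ is monotone and invariant
under translation.

For a basis $B=(b_1,\dots,b_k)$ of $\Lambda$ or of $\Z^k$, let $S_B(j)$
be the set of sums $\sum a_ib_i$ with $a\in\N^k$ and $\sum a_i\le j$. We
claim that there are integers $\delta_B\ge0$ and $e_B\ge1$ with
\begin{equation}\label{eq:hilb}
\lambda(S_B(j))\sim e_B\,j^{\delta_B}/\delta_B!\qquad(j\to\infty).
\end{equation}
Order $\N^k$ by total degree and then lexicographically. Let $M_{\le a}$
be the sum of the modules $(\sum a_i'b_i)M_0$ over $a'\le a$, define
$M_{<a}$ in the same way, and let $d(a)$ be the length of
$M_{\le a}/M_{<a}$. If $a^+$ is obtained from $a$ by raising the $i$th
coordinate by one, then a lift of $b_i$ induces a semilinear surjection
$$
M_{\le a}/M_{<a}\longrightarrow M_{\le a^+}/M_{<a^+}.
$$
So $d(a^+)\le d(a)$. For $1\le m\le d(0)$, the set $\{a:d(a)<m\}$ is
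therefore the set of exponents of a proper monomial ideal. The number
$\lambda(S_B(j))$ is the sum over $m$ of the number of monomials of
degree at most $j$ outside that ideal. Hilbert's theorem for these
ideals gives (\ref{eq:hilb}).

Let $g(\rho)$ and $g'(\rho)$ be the values of $\lambda$ on the sets of
vectors of norm at most $\rho$ in $\Z^k$ and in $\Lambda$, respectively.
Let $\delta$ be the exponent in (\ref{eq:hilb}) for the standard basis
of $\Z^k$, and let $B$ be a basis of $\Lambda$ whose vectors are shorter
than $\eta$. Comparing balls with translates of simplices, we see that
$g$ has order of growth $\rho^\delta$ and $g'$ has order of growth
$\rho^{\delta_B}$. Choose $C$ with $g(\rho)\le C\rho^\delta$ for
$\rho\ge1$. Note that $g$, $\delta$ and $C$ do not depend on the
refinement.

Let $w$ run over a finite set of representatives of $\Lambda/\Z^k$. Each
$wM_0$ has finite length, so it lies in a finite sum of modules $uM_0$
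with $u\in\Z^k$. It follows that
$$
g(\rho)\le g'(\rho)\le g(\rho+c)
$$
for a constant $c$ depending on the refinement. Thus $\delta_B=\delta$,
and for large $j$,
$$
\lambda(S_B(j))\le g'(\eta j)\le C(\eta j+c)^\delta.
$$
By (\ref{eq:hilb}) this gives $1/\delta!\le C\eta^\delta$. Since $\eta$
is arbitrary, $\delta=0$. So $g$ is bounded, and $M$ has finite length.
\qed

\section{Higher signatures and $L^2$-Betti numbers.}

In this section $\Delta$ is nontrivial and has discrete ranks, and
$D=D(\Delta)$. We regard $\sV$ as a local coefficient system on $\wt X$
and on spaces mapping to $\wt X$. The argument adapts two devices from
proofs of the topological invariance of rational Pontryagin classes.
One is Novikov's study of the signature of a separating hypersurface
\cite{Nov}. The other is Gromov's use of a product of surfaces embedded
in Euclidean space \cite{Gro}.

\subsection{Uniform acyclicity.}

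For $S\subset\R^k$, let $S^b$ denote the open $b$-neighborhood of $S$.

\begin{lemma}\label{lem:unif}
If all $A_i$ vanish, then there is a $b>0$ such that
$$
H_*(\wt f^{-1}(O);\sV)\longrightarrow H_*(\wt f^{-1}(O^b);\sV)
$$
is zero for every open set $O\subset\R^k$.
\end{lemma}

\proof We may replace $X$ by a homotopy equivalent finite simplicial
complex. Indeed, by compactness, the lifts of the maps and homotopies
involved change the value of $\wt f$ by a bounded amount.

The simplicial chain complex with coefficients in $R$ is a bounded,
acyclic complex of finitely generated free modules. So it has an
$R$-linear contraction, whose matrices involve only finitely many of
the $t^v$. Regard it as a $D$-linear contraction of the simplicial
chains of $\wt X$ with local coefficients $D$, and extend scalars to
$\sV$. The result moves supports a uniformly bounded distance, as
measured by $\wt f$.

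A singular cycle in $\wt f^{-1}(O)$ is homologous to a simplicial cycle
within the union of the simplices that meet it. The contraction then
fills that cycle within bounded distance of $O$.
\qed

\subsection{A bundle over a hypersurface.}

\begin{lemma}\label{lem:bundle}
Let $k\ge3$ be odd. There are a closed connected smooth hypersurface
$Y\subset\R^k$, an oriented smooth bundle $Z\to Y$ with closed fiber of
dimension $k-1$, and an integer $s\ne0$, such that
$$
\sign(g^*Z)=s\,\langle L(W)\cup g^*u,[W]\rangle
$$
for every closed oriented manifold $W$ and every map $g:W\to Y$. Here
$u$ is the orientation class of $Y$.
\end{lemma}

\proof Atiyah \cite{Ati} and Kodaira \cite{Kod} constructed an oriented
bundle $\pi:Z_0\to\Sigma$, with base and fiber closed surfaces, whose
total space has signature $s_0\ne0$. Let $\tau$ be its vertical tangent
bundle. The class $L(\tau)=L(Z_0)$ has components only in degrees $0$
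and $4$, so $\pi_!L(\tau)$ is $s_0$ times the orientation class of
$\Sigma$.

Let $Z\to Y$ be the product of $(k-1)/2$ copies of this bundle. The
fiber integral of its vertical $L$-class is $su$, with
$s=s_0^{(k-1)/2}$. For smooth $W$, the formula follows from the
Hirzebruch signature theorem. Both sides are invariants of the oriented
bordism class of $g$, and smooth and topological bordism agree
rationally \cite{KS}. So the formula holds in general.

Finally, if $Y'\subset\R^j$ is a closed hypersurface, then
$Y'\times\R$ embeds in $\R^j$, and so
$Y'\times\Sigma\subset Y'\times\R^3$ embeds in $\R^{j+2}$. By induction,
$Y$ embeds in $\R^k$.
\qed

\subsection{Nonvanishing of the Alexander modules.}

Let $E$ be a closed oriented manifold of dimension $2d$, with $d$ even,
equipped with a $\Delta$-covering. The intersection form on
$H_d(E;\sU)$ is nonsingular and hermitian. It is the orthogonal sum of
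a positive definite and a negative definite part, and the difference of
their dimensions is the $L^2$-signature. We need the following theorem,
which is proved for topological manifolds in \cite{LS}.

\begin{theorem}\label{thm:LS}
{\rm(Atiyah, L\"uck--Schick)} The $L^2$-signature of $E$ equals
$\sign(E)$.
\end{theorem}

The central projection $z$ splits the form. If $\Delta$ is finite, the
part belonging to $1-z$ is the ordinary intersection form, and it
contributes $\sign(E)/|\Delta|$. So, with $1/\infty=0$, the
$L^2$-signature of the form on $H_d(E;\sV)$ is
\begin{equation}\label{eq:sign}
(1-1/|\Delta|)\,\sign(E).
\end{equation}

\begin{theorem}\label{thm:nonvan}
If $\sigma(f)\ne0$, then $A_i\ne0$ for some $i$.
\end{theorem}

\proof Suppose that all $A_i$ vanish. Since $\sigma(f)\neq0$, the number
$n-k$ is a multiple of $4$. Replacing $X$, $\Gamma$ and $T^k$ by
$X\times S^1$, $\Gamma\times\Z$ and $T^{k+1}$ changes neither
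$|\sigma(f)|$ nor the groups $A_i$. So we may assume that $k$ is odd and
at least $7$.

Take $Z\to Y$ from Lemma \ref{lem:bundle}, and extend it over an open
tubular neighborhood $\Omega\cong Y\times\R$ of $Y$. Choose compact sets
$S_1,\dots,S_m$ with union $Y$, and $\delta>0$, such that each
$S_i^\delta$ lies in $\Omega$ and the bundle is trivial over it. Put
$\epsilon=\delta/(m+1)$.

With $b$ as in Lemma \ref{lem:unif}, choose $c$ with
$0<cb<\epsilon/2$. By topological transversality \cite{KS}, there is a
map $h:\wt X\to\R^k$ within $\epsilon/4$ of $c\wt f$ which is transverse
to $Y$. The map $h$ is proper, and Lemma \ref{lem:unif} holds with $h$
and $\epsilon$ in place of $\wt f$ and $b$.

Let $P$ be the pullback of the bundle to $h^{-1}(\Omega)$. For
$O\subset\Omega$, let $P(O)$ be the part of $P$ lying over $O$. Put
$W=h^{-1}(Y)$ and $E=P(Y)$. Then $E$ is a closed oriented manifold of
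dimension $2d=n+k-2$, and $d$ is even. The class $L(W)$ is the
restriction of $L(\wt X)$. The product of $u$ with the Thom class of $Y$
generates $H^k_c(\R^k)$, and $h$ is properly homotopic to $\wt f$.
Therefore Lemma \ref{lem:bundle} gives
\begin{equation}\label{eq:E}
\sign(E)=\pm s\,\sigma(f)\ne0.
\end{equation}

For the rest of the proof, homology has coefficients in $\sV$. We show
that $H_*(E)\to H_*(P)$ is zero. Over $S_i^\delta$ the bundle is a
product, and the coefficients are pulled back from $\wt X$. So the
K\"unneth formula and Lemma \ref{lem:unif} give:
\begin{description}
\item{$(*)$} if $O$ is open and $O^\epsilon\subset S_i^\delta$, then
$H_*(P(O))\to H_*(P(O^\epsilon))$ is zero.
\end{description}
We claim that $H_*(P(O))\to H_*(P(O^{j\epsilon}))$ is zero for every
open set
$$
O\subset(S_1\cup\dots\cup S_j)^{\delta-j\epsilon}.
$$
For $j=1$ this is $(*)$. For $j>1$, write $O=O_1\cup O_2$, where
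$$
O_1=O\cap(S_1\cup\dots\cup S_{j-1})^{\delta-j\epsilon},\qquad
O_2=O\cap S_j^{\delta-j\epsilon}.
$$
Let $x\in H_*(P(O))$. Its Mayer--Vietoris boundary lies in
$H_*(P(O_1\cap O_2))$, and by $(*)$ it dies in
$P(O_1^\epsilon\cap O_2^\epsilon)$. So the image of $x$ in
$P(O^\epsilon)$ is a sum $x_1+x_2$, with $x_i$ coming from
$P(O_i^\epsilon)$. By induction $x_1$ dies in $P(O_1^{j\epsilon})$, and
by $(*)$ $x_2$ dies in $P(O_2^{2\epsilon})$. This proves the claim. The
case $j=m$, $O=Y^\epsilon$ shows that $H_*(E)\to H_*(P)$ is zero.

The hypersurface $E$ divides $P$ into two oriented manifolds $P_+$ and
$P_-$, each with boundary $E$. Put $H=H_d(E)$, and let $K_\pm$ be the
kernel of $i_\pm:H\to H_d(P_\pm)$. By Poincar\'e--Lefschetz duality,
both $K_+$ and $K_-$ are isotropic. For $x\in H$, the pair $(i_+x,0)$
maps to zero in $H_d(P)$. By the Mayer--Vietoris sequence, there is a
$y\in H$ with $i_+y=i_+x$ and $i_-y=0$. Thus $H=K_++K_-$.

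Let $\beta^+$ and $\beta^-$ be the dimensions of the two definite parts
of $H$. An isotropic submodule meets each of these parts trivially, so
its dimension is at most $\min(\beta^+,\beta^-)$. Hence
$$
\beta^++\beta^-\le\dim K_++\dim K_-\le2\min(\beta^+,\beta^-),
$$
and $\beta^+=\beta^-$. This contradicts (\ref{eq:sign}) and
(\ref{eq:E}).
\qed

\begin{corollary}\label{cor:L2}
If $\sigma(f)\ne0$, then $b_i^{(2)}(\wh X;\Delta)>0$ for some $i$. If
$k=n$ and $f$ has nonzero degree, then some $A_i$ has infinite length
over $D$, and $b_i^{(2)}(\wh X;\Delta)=\infty$.
\end{corollary}

\proof Since $D$ is semisimple, $\sV\otimes_DA_i=H_i(\wt X;\sV)$, and
this is a direct summand of $H_i(\wt X;\sU)$. The first statement now
follows from Theorem \ref{thm:nonvan} and Lemma \ref{lem:D}(2).

Let $k=n$. By Lemma \ref{lem:D}(1), $A_0=0$. If all $A_i$ had finite
length, they would all vanish by Proposition \ref{prop:dual}, contrary
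to Theorem \ref{thm:nonvan}. Lemma \ref{lem:D}(2) gives the last
assertion.
\qed

\section{Applications.}

We now play the finiteness in Proposition \ref{prop:roots} against the
infiniteness in Corollary \ref{cor:L2}.

\subsection{A criterion for tori.}

Let $G\to\Z^n$ be an epimorphism with kernel $N$, where $n=\dim X$. Call
it {\it divisible} if for every $\eta>0$ there is a group $\sG$ of
homeomorphisms of the universal covering of $X$ such that
\begin{description}
\item{(1)} $G$ and $N$ are normal subgroups of $\sG$; and
\item{(2)} $\sG/N$ is a lattice $\Lambda$ with
$G/N=\Z^n\subset\Lambda\subset\R^n$, and $\Lambda$ has a basis of
vectors shorter than $\eta$.
\end{description}

\begin{theorem}\label{thm:crit}
Suppose that $G\to\Z^n$ is divisible. Let $K$ be a characteristic
subgroup of $G$ such that $N/(K\cap N)$ has discrete ranks. Then
$N\subset K$. In particular, $X$ is homeomorphic to $T^n$ if $G$ is
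residually finite or if $N$ has discrete ranks.
\end{theorem}

\proof First take $\Gamma=\Z^n$, and let $D$ be a prime field. The
groups $\sG/N$ are refinements of $\Gamma$ acting on $\wt X$. By
Propositions \ref{prop:roots} and \ref{prop:dual}, $\wt X$ is acyclic
over $D$. This holds for every prime field, so $\wt X$ is acyclic over
$\Z$. Hence $f:X\to T^n$ is a homology equivalence and has degree
$\pm1$.

Next take $\Gamma=G/(K\cap N)$, so that $\Delta=N/(K\cap N)$. Suppose
that $\Delta\ne1$, and let $D=D(\Delta)$. The subgroup $K\cap N$ is
normal in each $\sG$, and the groups $\sG/(K\cap N)$ are refinements of
$\Gamma$ acting on $\wh X$. By Proposition \ref{prop:roots}, every $A_i$
has finite length over $D$. This contradicts Corollary \ref{cor:L2}, so
$N\subset K$.

If $N$ has discrete ranks, we may take $K=1$. If $G$ is residually
finite then, being finitely generated, it has characteristic subgroups
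of finite index with trivial intersection. In either case $N=1$. So
$\wt X$ is simply connected and acyclic, and $f$ is a homotopy
equivalence. In every dimension, a closed manifold homotopy equivalent
to a torus is homeomorphic to it. This is the topological rigidity of
tori, due to Hsiang--Wall, Freedman and Perelman (see \cite{Mun},
section 1.2).
\qed

\subsection{Self-coverings.}

A covering $p:X\to X$ is {\it strongly regular} if all its iterates are
regular coverings. Van Limbeek \cite{vL} showed that such a covering is
induced by an endomorphism of a free abelian quotient of $G$. We
consider the case in which the rank of the quotient is the dimension of
$X$.

\begin{theorem}
Let $p:X\to X$ be strongly regular, and suppose that the quotient of $G$
by $N=\bigcap_jp^j_*(G)$ is isomorphic to $\Z^n$. If $G$ is residually
finite or $N$ has discrete ranks, then $X$ is homeomorphic to $T^n$.
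\end{theorem}

\proof By Theorem \ref{thm:crit}, it suffices to show that $G\to\Z^n$ is
divisible. After choosing a base path, $p_*$ is an injective
endomorphism of $G$ with $p_*(N)=N$. It induces an injective
endomorphism $\Phi$ of $\Z^n$ with $\bigcap_j\Phi^j\Z^n=0$.

Let $\sG_j$ be the group of covering transformations of the universal
covering of $X$ followed by $p^j$. There is an isomorphism
$\sG_j\cong G$ which restricts to $p_*^j$ on the subgroup $G$. So $G$
and $N$ are normal in $\sG_j$, and $\sG_j/N=\Phi^{-j}\Z^n$.

The increasing union of these lattices is dense in $\R^n$. Otherwise its
annihilator $\bigcap_j(\Phi^T)^j\Z^n$ would be a nonzero lattice on
which $\Phi^T$ is an automorphism. The characteristic polynomial of
$\Phi$ would then have a nonconstant monic integral factor $q$ with
$q(0)=\pm1$. So $\Phi$ would be an automorphism of the nonzero lattice
$\ker q(\Phi)\subset\Z^n$, contrary to $\bigcap_j\Phi^j\Z^n=0$.

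Thus, given $\eta$, the lattice $\Phi^{-j}\Z^n$ contains $n$ independent
vectors shorter than $\eta/n$ once $j$ is large. It then has a basis of
vectors shorter than $\eta$.
\qed

\subsection{The discrete degree of symmetry.}

We start from the following result (\cite{Mun}, Theorem 1.3).

\begin{theorem}\label{thm:Mun}
{\rm(Mundet i Riera)} If $X$ has a map of nonzero degree to $T^n$, then
$\ds(X)\le n$. If equality holds, then the universal abelian covering of
$X$ is acyclic and $H^*(X;\Z)\cong H^*(T^n;\Z)$.
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $X$ has a map of nonzero degree to $T^n$ and that
$\ds(X)=n$.
\begin{description}
\item{(1)} If $\pi_1(X)$ is residually finite or has discrete ranks,
then $X$ is homeomorphic to $T^n$.
\item{(2)} In any case, every finite, linear or locally indicable
quotient of $\pi_1(X)$ is abelian.
\end{description}
\end{theorem}

\proof Let $N=[G,G]$. By Theorem \ref{thm:Mun}, $G/N\cong\Z^n$ and the
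corresponding covering $\wt X$ is acyclic. We show that $G\to\Z^n$ is
divisible.

Finite subgroups of $GL_n(\Z)$ have bounded order. After passing to
subgroups, we therefore have effective actions of $A=(\Z/r)^n$, for
arbitrarily large $r$, which are trivial on $H_1(X;\Z)$. Let $\sG$ be
the group of all lifts of elements of $A$ to the universal covering.
Then $G$ and $N$ are normal in $\sG$, and there is a central extension
$$
0\longrightarrow\Z^n\longrightarrow\sG/N\longrightarrow A
\longrightarrow0.
$$

A standard argument from Smith theory shows that $\sG/N$ is torsion
free. Suppose that an element has prime order $p$. Its image in $A$ is
nontrivial, so its fixed set $F$ is a proper closed subset of $\wt X$.
The set $F$ is invariant under $\Z^n$. By Smith's theorem (\cite{Bre},
III.7), it is nonempty and acyclic in \v Cech cohomology modulo $p$.
Hence
$$
\check H^n(F/\Z^n;\F_p)=H^n(\Z^n;\F_p)\ne0.
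$$
This is impossible, because $F/\Z^n$ is a proper closed subset of the
connected $n$-manifold $X$.

The transfer $g\mapsto g^{|A|}$ is thus an injective homomorphism
$\sG/N\to\Z^n$. Dividing it by $|A|$ identifies $\sG/N$ with a lattice
$\Lambda\supset\Z^n$ such that $\Lambda/\Z^n\cong(\Z/r)^n$. So
$\Lambda=\frac1r\Z^n$, and $G\to\Z^n$ is divisible.

Statement (1) now follows from Theorem \ref{thm:crit}. That theorem also
shows that $N$ lies in every subgroup of finite index, so finite
quotients of $G$ are abelian. Finitely generated linear groups are
residually finite, so linear quotients are abelian too. Finally, let $K$
be the intersection of the kernels of all homomorphisms from $G$ to
locally indicable groups. Then $K$ is characteristic, and $G/K$ is
locally indicable. By \cite{JL} it has discrete ranks, so $N\subset K$.
\qed

\heading{Remark.} Statement (2) contains the virtually solvable case
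(\cite{Mun}, Corollary 1.6). A virtually solvable group whose finite
quotients are abelian is solvable, and then its perfect subgroup $N$ is
trivial.

\medskip

We end with a manifold for which finite coverings give no information.

\heading{Example.} Let $n\ge4$, and let $t$ be the first generator of
$\Z^n$. Attach an orientable $1$-handle, with generator $a$, to one end
of $T^n\times[0,1]$. Then attach a $2$-handle along the word
$$
w=(tat^{-1})\,a\,(tat^{-1})^{-1}a^{-2}.
$$
Call the resulting cobordism $V$ and its new end $X$. The dual handles
have index at least $3$, so
$$
\pi_1(X)=\pi_1(V)=\langle\,a,t\ :\ w\,\rangle*_{\langle t\rangle}\Z^n.
$$
The Fox derivative $\partial w/\partial a$ abelianizes to $-1$. Hence
the pair $(V,T^n)$ is acyclic over $\Z[\Z^n]$, and by duality so is
$(V,X)$. Thus $X$ has a map of degree one to $T^n$, has the cohomology
ring of $T^n$, and has an acyclic universal abelian covering.

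Baumslag \cite{Bau} showed that $a$ is nontrivial in
$\langle a,t:w\rangle$ but dies in every finite quotient. So all finite
quotients of $\pi_1(X)$ are abelian, and every connected finite covering
of $X$ has the cohomology ring of a torus. On the other hand,
$\pi_1(X)$ is a one-relator product of $\langle a\rangle$ and $\Z^n$
whose relator is not a proper power. It is therefore locally indicable
\cite{How}. Since it is not abelian, Theorem \ref{thm:main} gives
$\ds(X)<n$.

\end{document}
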